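# A short proof of the hyperbolic positive mass theorem in dimensions three to seven

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the positive mass theorem of Andersson, Cai and Galloway, including rigidity. Their sign hypothesis on the mass aspect function is not needed. We cut the metric off in a large box in the upper half-space model and identify opposite sides. The loss of scalar curvature is small enough to be left uncorrected, and one compact hypersurface of prescribed mean curvature rules out negative mass. Rigidity follows from a linear perturbation and a dimension count.

## 1. Introduction

Throughout, $d=n+1$. Let $(M^d,g)$ be a smooth, connected, complete Riemannian manifold without boundary. It need not be orientable or spin. As in [ACG, W], it is *asymptotically hyperbolic* if the complement of a compact set is $(0,t_0)\times S^n$, with
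$$g=\sinh^{-2}t\,\big(dt^2+g_{S^n}+t^dk+t^{d+1}k'_t\big).\tag{1}$$
Here $k$ and $k'_t$ are symmetric 2-tensors on the unit sphere $S^n\subset\mathbb R^d$, and $k'_t$ is smooth up to $t=0$. The *mass aspect function* is $\mu=\operatorname{tr}k$. The *mass* and *momentum* are
$$E=\int_{S^n}\mu\,d\theta,\qquad P=\int_{S^n}\mu\,\theta\,d\theta .$$

**Theorem.** *Let $2\le n\le6$, and let $(M^{n+1},g)$ be asymptotically hyperbolic with scalar curvature $S_g\ge-n(n+1)$. Then $E\ge|P|$. If $E=0$, then $(M,g)$ is isometric to hyperbolic space.*

Thus either the mass is positive or $M$ is hyperbolic space. This is the main theorem of [ACG], Theorem 1.3, without its assumption that $\mu$ is everywhere positive, everywhere zero or everywhere negative. Theorem 1.1 of [ACG], on manifolds that are hyperbolic outside a compact set, is the special case $k=k'_t=0$.

### Previous proofs

For spin manifolds the theorem is due to Wang [W] and Chruściel–Herzlich [CH]. Without spin, I know of three routes.

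1. **Deformation to an exactly hyperbolic end.** In [ACG], a long explicit construction turns an end with $\mu<0$ into a hyperbolic end while keeping the curvature bound. The result is treated by minimizing the brane action and proving a splitting theorem with a constant mean curvature foliation. The case $\mu=0$ also needs the Yamabe equation, boundary expansions of its solutions, changes of conformal gauge, and Qing's rigidity theorem for Einstein metrics [Q]. For $4\le d\le7$, Chruściel–Galloway–Nguyen–Paetz [CGNP] add a further deformation and exclude past timelike $(E,P)$.

2. **Gluing.** Chruściel–Delay [CD] use localized gluing to deduce $E\ge|P|$ from the asymptotically flat spacetime positive mass theorem. Tsang's recent extension [T] follows this route and still uses the deformations of [CGNP] and [ACG].

3. **The Jang equation.** Sakovich [Sa] and Lundberg [Lu] solve Jang's equation and apply the asymptotically flat positive mass theorem. Hirsch–Khuri–Lesourd–Zhang [HKLZ] do this in all dimensions, using Brendle–Wang [BW].

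Given the inequality, Huang–Jang–Martin [HJM] settle the equality case $E=|P|$. They use surjectivity of the linearized scalar curvature map, Lagrange multipliers and a static uniqueness theorem.

### What is new

The statement is known by the work above. The contribution is the proof, which has two parts.

* **Positivity (Section 4).** Cutting the metric off in a box of size $R$ lowers the scalar curvature by $O(R^{-n-1})$. The base of the box has Euclidean area $O(R^n)$. We raise the prescribed mean curvature by an amount of order $\delta$, where $R^{-n-1}\ll\delta\ll R^{-n}$. This absorbs the error at a vanishing cost in mass. All the resulting inequalities are strict, so no splitting theorem is needed.

* **Rigidity (Section 5).** If $E=0$, a linear perturbation produces a static potential for every point of $S^n$. There are then so many potentials that the curvature is determined by linear algebra.

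The proof uses no other positive mass theorem, no gluing or density theorem, no Jang or Yamabe equation, and no Einstein or static uniqueness theorem. It does not address $d\ge8$, weaker decay, or the exclusion of $E=|P|>0$. None of these is part of the theorem of [ACG].

Besides textbook linear elliptic theory, we use two classical facts. Both are also used in [ACG], the second with $h$ constant.

**(A)** (Schoen–Yau [SY].) A closed oriented $n$-manifold, $2\le n\le 7$, with a map of nonzero degree to the torus $T^n$ has no metric of positive scalar curvature.

**(B)** (Interior regularity; see [M, Part III] and [Z, Proposition 2.1].) Let $h$ be a smooth function on a Riemannian manifold of dimension at most $7$. A set of finite perimeter that locally minimizes $\operatorname{Per}(\Omega)-\int_\Omega h$ in an open set has smooth embedded boundary there.

## 2. The mass in terms of horospheres

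Let $(\mathbb H,b)$ be hyperbolic space, viewed as the hyperboloid of points $(\cosh r,\theta\sinh r)$. The substitution $\sinh r=1/\sinh t$ gives $b=\sinh^{-2}t\,(dt^2+g_{S^n})$. It identifies the *end* $M\setminus K$, for a suitable compact $K$, with $\{r>r_0\}\subset\mathbb H$.

Fix $\eta\in S^n$ and identify $\eta^\perp$ with $\mathbb R^n$. Define half-space coordinates $(x,z)\in\mathbb R^n\times(0,\infty)$ by
$$\cosh r=\frac{|x|^2+z^2+1}{2z},\qquad \theta\sinh r=\frac{2x+(|x|^2+z^2-1)\eta}{2z}.\tag{2}$$
Then $b=z^{-2}(dx^2+dz^2)$ and $1/z=\cosh r-(\eta\cdot\theta)\sinh r$.

Put $\rho=1/\cosh r=\tanh t$, and extend it to a smooth positive function on $M$. On the end,
$$\rho\le\frac{2z}{1+|x|^2},\qquad \rho\le\frac2z.\tag{3}$$
We write $f=O_*(\rho^\lambda)$ if the smooth tensor $f$ and each of its $b$-covariant derivatives are $O(\rho^\lambda)$ on the end. A smooth metric $g$ on $M$ is *admissible* if $g-b=O_*(\rho^d)$. Metrics of the form (1) are admissible. We abbreviate
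$$\sigma_g=S_g+n(n+1).$$

Let $\nu$ be the $g$-unit normal of the level sets of $z$ that points toward decreasing $z$, and let $H_g=\operatorname{div}\nu$ be their mean curvature. Then $H_b=n$, and $H_g-n=O_*(\rho^d)$ for admissible $g$. For small $\varepsilon>0$ define
$$m_\varepsilon(g)=\int_{\mathbb R^n}\varepsilon^{-d}\big(n-H_g(x,\varepsilon)\big)\,dx .$$
By (3), the integrand is bounded in absolute value by $C(1+|x|^2)^{-d}$, uniformly in $\varepsilon$.

The next lemma is a special case of a formula of Jang–Miao [JM].

**Lemma 1.** *If $g$ has the form (1), then $\lim_{\varepsilon\to0}m_\varepsilon(g)=\frac d2\,(E-P\cdot\eta)$.*

*Proof.* Put $w=2/(1+|x|^2)$. By (2), $t$ and $\theta$ are smooth in $(x,z)$ up to $z=0$, with $t=wz+O(z^3)$ and $\theta$ even in $z$. The map $\theta_0=\theta(\cdot,0)$ is inverse stereographic projection. Thus $\theta_0^*g_{S^n}=w^2dx^2$ and $w=1-\eta\cdot\theta_0$. It follows that
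$$\bar g:=z^2g=dz^2+dx^2+z^dw^{d-2}\,\theta_0^*k+z^{d+1}\cdot(\text{a tensor smooth up to }z=0).$$
The Euclidean trace of $w^{d-2}\theta_0^*k$ is $w^d\mu$. The conformal change formula for mean curvature gives
$$H_g=zH_{\bar g}+n|dz|_{\bar g}=n-\tfrac d2\,z^dw^d\mu+O(z^{d+1}),$$
locally uniformly in $x$. Since $w^d\,dx=(1-\eta\cdot\theta)\,d\theta$, the lemma follows by dominated convergence. ∎

## 3. An obstruction on compact bands

The following is the standard $\mu$-bubble form of the Schoen–Yau argument, due to Gromov [G]; see also [R, Z].

**Lemma 2.** *Let $N^{n+1}$, $2\le n\le6$, be a compact oriented Riemannian manifold with $\partial N=\partial_0\sqcup\partial_1$. Suppose that some continuous map $N\to T^n$ has nonzero degree on $\partial_0$. Compute mean curvature using the normal $\nu$ that points into $N$ on $\partial_0$ and out of $N$ on $\partial_1$. Then no smooth function $h$ satisfies*
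$$S+\tfrac{n+1}{n}h^2-2|\nabla h|>0\ \text{ on }N,\qquad H<h\ \text{ on }\partial_0,\qquad H>h\ \text{ on }\partial_1.\tag{4}$$

*Proof.* Suppose $h$ satisfies (4). Extend $\nu$ along normal geodesics to disjoint collars $C_0,C_1$ of $\partial_0,\partial_1$. Take them so thin that $\operatorname{div}\nu<h$ on $C_0$ and $\operatorname{div}\nu>h$ on $C_1$.

Minimize $\mathcal A(\Omega)=\operatorname{Per}(\Omega;\operatorname{int}N)-\int_\Omega h$ among sets that contain the half-width collar of $\partial_0$ and miss the half-width collar of $\partial_1$. A minimizer exists by compactness in $BV$. The divergence theorem gives
$$\mathcal A\big((\Omega\cup C_0)\setminus C_1\big)-\mathcal A(\Omega)\le\int_{C_0\setminus\Omega}(\operatorname{div}\nu-h)+\int_{C_1\cap\Omega}(h-\operatorname{div}\nu).$$
So, up to null sets, a minimizer contains $C_0$ and misses $C_1$. Its interior boundary $\Sigma$ therefore stays away from the constraints. By (B), $\Sigma$ is a smooth closed hypersurface, and it is homologous to $\partial_0$.

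The first variation gives $H=h$ on $\Sigma$. The second variation gives
$$\int_\Sigma|\nabla\phi|^2\ge\int_\Sigma\big(\operatorname{Ric}(\nu,\nu)+|A|^2+\partial_\nu h\big)\phi^2,$$
where $\nu$ is now the outer normal of $\Omega$ and $A$ is the second fundamental form. By the Gauss equation,
$$2\big(\operatorname{Ric}(\nu,\nu)+|A|^2\big)=S-S_\Sigma+|A|^2+H^2\ge S-S_\Sigma+\tfrac{n+1}nh^2 .$$
Hence $\int_\Sigma\big(2|\nabla\phi|^2+S_\Sigma\phi^2\big)>0$ for all $\phi\not\equiv0$.

If $n=2$, every component of $\Sigma$ is a sphere by Gauss–Bonnet. If $n\ge3$, the conformal Laplacian of every component is positive, because $4(n-1)/(n-2)>2$. In both cases every component carries a metric of positive scalar curvature. But some component maps to $T^n$ with nonzero degree, contradicting (A). ∎

## 4. Positivity

**Proposition 3.** *If $g$ is admissible and $\sigma_g\ge0$, then $\liminf_{\varepsilon\to0}m_\varepsilon(g)\ge0$.*

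Identifying the sides of a box is an idea from [Lo] and [ACG]. Step 4 below, which evens out the mean curvature by a Poisson equation, is in the spirit of [CGNP] and [BH].

*Proof.* Suppose that $m_\varepsilon(g)\le-2\alpha<0$ along a sequence $\varepsilon\to0$. We construct a band satisfying (4). Let $R$ be large. The positive constants $c,C$ below are independent of $R$ and $\varepsilon$.

**Step 1: cut off and identify.** Fix $\chi\in C_c^\infty((-1,1)^n)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]^n$. Put $\chi_R(x)=\chi(x/R)$ and
$$\tilde g=b+\chi_R\,(g-b)\ \text{ on the end},\qquad \tilde g=g\ \text{ on }K.$$
Keep only $K$ and the part of the end where $x\in[-R,R]^n$ and $z\le R$. Near the vertical sides of this box, $\tilde g=b$. We may therefore identify opposite sides, so that $x$ ranges over the flat torus $T=\mathbb R^n/2R\mathbb Z^n$.

For $z\le R$ and $j\ge1$ we have $|\nabla^j\chi_R|_b\le C_jz/R$. Hence $\tilde g-b=O_*(\rho^d)$ in the box, uniformly in $R$. The metric has changed only where $|x|\ge R/2$, and there $\rho\le8z/R^2$ by (3). In that region, expanding the scalar curvature to first order at $b$ gives
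$$|\sigma_{\tilde g}-\chi_R\,\sigma_g|\le C\Big(\frac zR\,\rho^d+\rho^{2d}\Big)\le CR^{-d}\Big(\frac zR\Big)^{d+1}.$$
The term $(z/R)\rho^d$ bounds the linear terms containing a derivative of $\chi_R$, and $\rho^{2d}$ bounds the quadratic remainders. Since $\sigma_g\ge0$, we obtain
$$\sigma_{\tilde g}\ge-CR^{-d}\min(1,z)^{d+1}\ \text{ off }K,\qquad \sigma_{\tilde g}\ge0\ \text{ on }K.\tag{5}$$

**Step 2: choose $h$.** We have $|\nabla\log z|_{\tilde g}\le1+Cz^d$. Fix $z_0\in(0,1)$, independent of $R$, such that $\{z\le z_0\}$ lies in the end and $|\nabla\log z|_{\tilde g}\le1+z/(n+1)$ there.

Let $\psi(z)\in[0,1]$ be smooth, equal to $1$ near $z=0$ and to $0$ for $z\ge z_0$. Define $\zeta(z)>0$ by
$$z\zeta'/\zeta=(n+1-2z)\,\psi,\qquad \zeta=z^de^{-2z}\ \text{ near }z=0 .$$
The function $\zeta$ is constant for $z\ge z_0$, and we extend it over $K$ by that constant. For $z\le z_0$,
$$|\nabla\zeta|_{\tilde g}\le(n+1-2z)\Big(1+\frac z{n+1}\Big)\zeta\le(n+1-z)\,\zeta .$$
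Consequently, for all $z$,
$$(n+1)\zeta-|\nabla\zeta|_{\tilde g}\ge c\min(1,z)^{d+1}.\tag{6}$$

Now set
$$\delta=R^{-n-1/2},\qquad h=n+\delta\zeta .$$
Since $R^{-d}=o(\delta)$, the estimates (5) and (6) show that for large $R$
$$S_{\tilde g}+\tfrac{n+1}nh^2-2|\nabla h|_{\tilde g}\ \ge\ \sigma_{\tilde g}+2\delta\big((n+1)\zeta-|\nabla\zeta|_{\tilde g}\big)>0.\tag{7}$$
This also holds on $K$, where $\zeta$ is a positive constant.

**Step 3: the horizontal faces.** On $\{z=R\}$ we have $\rho\le2/R$. So for large $R$,
$$H_{\tilde g}\le n+CR^{-d}<n+\delta\zeta(z_0)=h\qquad\text{on }\{z=R\}.\tag{8}$$

On $\{z=\varepsilon\}$, the integrands below and in the definition of $m_\varepsilon(g)$ are $O((1+|x|^2)^{-d})$. Also $\tilde g=g$ for $|x|<R/2$. Thus, along our sequence,
$$\int_T\varepsilon^{-d}\big(H_{\tilde g}(x,\varepsilon)-n\big)\,dx\ \ge\ -m_\varepsilon(g)-C\int_{|x|\ge R/2}|x|^{-2d}\,dx\ \ge\ 2\alpha-CR^{-d-1}.$$
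Note that $\delta|T|=2^nR^{-1/2}\to0$. Fix $R$ so large that (7) and (8) hold and $2\alpha-CR^{-d-1}\ge\alpha+\delta|T|$. The average $a_\varepsilon$ of $H_{\tilde g}(\cdot,\varepsilon)$ over $T$ then satisfies
$$a_\varepsilon\ge n+\big(\delta+\alpha/|T|\big)\,\varepsilon^d.\tag{9}$$

**Step 4: make (9) pointwise.** From now on, implied constants may depend on $R$. On the flat torus $T$, solve
$$\varepsilon\,\Delta_Tu=a_\varepsilon-H_{\tilde g}(\cdot,\varepsilon),\qquad\int_Tu=0 .$$
The right side of the equation is $O(\varepsilon^d)$ and its Euclidean gradient is $O(\varepsilon^{d-1})$. Its $C^{0,1/4}$ norm is therefore $O(\varepsilon^{d-1/4})$. The Schauder estimate gives $\|u\|_{C^2}=O(\varepsilon^{d-5/4})$. Since $d\ge3$,
$$\|u\|_{C^2}=o(\varepsilon),\qquad\|u\|_{C^2}^2=o(\varepsilon^d).$$

Let $\Gamma$ be the graph $z=\varepsilon+u(x)$, with normal pointing toward decreasing $z$. With $W=(1+|Du|^2)^{1/2}$, its mean curvature in the metric $b$ is
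$$H_b^\Gamma=\frac nW+(\varepsilon+u)\operatorname{div}_T\frac{Du}{W}=n+\varepsilon\,\Delta_Tu+o(\varepsilon^d).$$

To pass from $b$ to $\tilde g$ at the point of $\Gamma$ over $x_0$, use the coordinates $(x-x_0,z)/\varepsilon$, in which $b$ keeps its form. In these coordinates, near $(0,1)$, the tensor $\tilde g-b$ is $O(\varepsilon^d)$ in $C^2$, and $\Gamma$ tends in $C^2$ to the horizontal plane at height $1$. The difference $H^\Gamma_{\tilde g}-H_b^\Gamma$ is a smooth function of the 2-jet of the graph and the 1-jet of $\tilde g-b$, and it vanishes when the latter does. It therefore differs by $o(\varepsilon^d)$ from its value for the plane, which is $H_{\tilde g}(x_0,\varepsilon)-n$. This estimate is uniform in $x_0$. Hence
$$H^\Gamma_{\tilde g}=H_{\tilde g}(\cdot,\varepsilon)+\varepsilon\,\Delta_Tu+o(\varepsilon^d)=a_\varepsilon+o(\varepsilon^d).$$
On $\Gamma$ we have $h=n+\delta\varepsilon^d+o(\varepsilon^d)$. By (9), for small $\varepsilon$ in our sequence,
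$$H^\Gamma_{\tilde g}>h\qquad\text{on }\Gamma.\tag{10}$$

**Step 5: the contradiction.** Let $N$ be the compact region between $\partial_0=\{z=R\}$ and $\partial_1=\Gamma$. It contains $K$. By (7), (8) and (10), it satisfies (4).

Choose a degree one map $\pi:T\to T$ that is constant on $[-R/2,R/2]^n$. The map $(x,z)\mapsto\pi(x)$ is constant near $K$, so it extends to $N$. It has degree $\pm1$ on $\partial_0$. If $N$ is orientable, this contradicts Lemma 2.

Otherwise, pass to the orientation double cover, where (4) still holds. The preimage of the orientable set $N\setminus K$ consists of two copies of it. Use the map $\pi(x)$ on one copy, and extend it by the constant $\pi(0)$ to the rest of the cover. The degree on the preimage of $\partial_0$ is again $\pm1$, contradicting Lemma 2. ∎

For $g$ as in the Theorem, Lemma 1 and Proposition 3 give $E\ge P\cdot\eta$ for every $\eta\in S^n$. This proves $E\ge|P|$.

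## 5. Rigidity

Let $g$ be as in the Theorem, and put $L=-\Delta_g+(n+1)$. We need a standard barrier lemma; compare [GL].

**Lemma 4.** *If $f=O_*(1)$, then $Lv=f$ has a solution $v=O_*(1)$. If $f=O_*(\rho^{d+1})$, it has a solution $v=O_*(\rho^d)$.*

*Proof.* Solve $Lv_j=f$ on $K\cup\{r\le j\}$ with zero boundary values. The maximum principle gives $|v_j|\le\sup|f|$.

For the second claim, note that
$$Le^{-\lambda r}=(d-\lambda)(\lambda+1)e^{-\lambda r}+O(e^{-(\lambda+2)r}).$$
So $\beta=e^{-(n+1)r}-e^{-(n+2)r}$ satisfies $\beta>0$ and $L\beta\ge c\rho^{d+1}$ on some region $\{r\ge r_1\}$. The maximum principle gives $|v_j|\le C\beta$ on $\{r_1\le r\le j\}$, with $C$ independent of $j$.

In both cases, interior estimates on unit balls give a convergent subsequence and the bounds on all derivatives of its limit. ∎

Assume now that $E=0$. Then $P=0$, so $m_\varepsilon(g)\to0$ for every choice of $\eta$. We follow the principle that a minimizer of mass is static [B, HJM]. Here it requires only linear equations.

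**Step 1: a potential for each $\eta$.** Fix $\eta$. The function $1/z$ is $O_*(\rho^{-1})$ and satisfies $\Delta_b(1/z)=(n+1)/z$. Hence $L(1/z)=O_*(\rho^{d-1})$. Cut $1/z$ off near $K$ and correct it using Lemma 4. This gives a function $V=V_\eta$ on $M$ with
$$LV=0,\qquad V=1/z+O_*(1).$$

We claim that if $v=O_*(\rho^d)$ and $Lv=O(\rho^{d+1})$, then
$$\int_MV\,Lv=\lim_{\varepsilon\to0}\int_{\mathbb R^n}\varepsilon^{-d}\,(v-\partial_\nu v)(x,\varepsilon)\,dx.\tag{11}$$
The function $\rho^d$ is integrable on $M$, because the volume element grows like $e^{nr}$. So $V\,Lv=O(\rho^d)$ is integrable. Integrate the identity
$$V\,Lv=\operatorname{div}(v\nabla V-V\nabla v)$$
over $M\setminus\{z<\varepsilon\}$. On this set $V$ and $\nabla V$ are bounded, so the vector field is integrable. Cutting off in $r$ then shows that there is no boundary term at infinity.

On $\{z=\varepsilon\}$, both $V$ and $\partial_\nu V$ equal $\varepsilon^{-1}(1+O(\varepsilon))$, and the area element is $\varepsilon^{-n}(1+O(\varepsilon))\,dx$. Also $|v|+|\partial_\nu v|\le C\varepsilon^d(1+|x|^2)^{-d}$ there. Letting $\varepsilon\to0$ gives (11).

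**Step 2: each potential is static.** The linearization of scalar curvature at $g$ is
$$S'(q)=-\Delta\operatorname{tr}q+\operatorname{div}\operatorname{div}q-\langle\operatorname{Ric},q\rangle .$$
In particular, $S'(vg)=nLv-\sigma_gv$.

Let $q$ be any smooth compactly supported symmetric 2-tensor. By Lemma 4 there is $v=O_*(\rho^d)$ with
$$nLv=\rho^{d+1}-S'(q).$$
For small $s>0$, the metric $g_s=g+s(q+vg)$ is admissible and
$$\sigma_{g_s}=(1-sv)\,\sigma_g+s\rho^{d+1}+O(s^2\rho^{2d})\ge0 .$$
Outside a compact set $g_s=(1+sv)g$, so there
$$H_{g_s}=H_g-\tfrac{ns}2\,(v-\partial_\nu v)+O(\rho^{2d}).$$
Since $m_\varepsilon(g)\to0$, Proposition 3 and (11) give
$$0\le\lim_{\varepsilon\to0}m_\varepsilon(g_s)=\frac{ns}2\int_MV\,Lv=\frac s2\int_MV\big(\rho^{d+1}-S'(q)\big).$$

Thus the linear functional $q\mapsto\int_MV\,S'(q)$ is bounded above by the fixed number $\int_MV\rho^{d+1}$. It must therefore vanish. Integrating by parts gives $\nabla^2V-(\Delta V)g-V\operatorname{Ric}=0$. Since $LV=0$, this reads
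$$\nabla^2V=V\,B,\qquad B:=\operatorname{Ric}+(n+1)g.\tag{12}$$

**Step 3: count the potentials.** Let $\mathcal V$ be the span of all the $V_\eta$. As $r\to\infty$, we have $\rho V_\eta\to1-\eta\cdot\theta$. These limits span the affine functions on $S^n\subset\mathbb R^d$, so $\dim\mathcal V\ge d+1$. It is known that this many static potentials force constant curvature; see [ShY, Theorem 2.3] for a sharper statement. Here is a direct argument.

Along any geodesic, (12) is a linear second order ODE. So for each $p\in M$ the map
$$\mathcal V\to\mathbb R\oplus T_pM,\qquad V\mapsto\big(V(p),\nabla V(p)\big)$$
is injective. By the dimension bound it is bijective.

Take $V$ with $V(p)=1$. Tracing (12) and using $LV=0$ gives $\operatorname{tr}B=n+1$ at $p$.

Next, given $Z\in T_pM$, take $V$ with $V(p)=0$ and $\nabla V(p)=Z$. Regard $B$ as an endomorphism. Differentiating $\nabla_Y\nabla V=V\,BY$ and antisymmetrizing gives, at $p$,
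$$\operatorname{Rm}(X,Y)Z=\langle X,Z\rangle BY-\langle Y,Z\rangle BX,\tag{13}$$
where $\operatorname{Rm}(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$. Since $\langle\operatorname{Rm}(Z,Y)Z,Z\rangle=0$, it follows that $\langle BY,Z\rangle=0$ whenever $Y\perp Z$. So $B$ is a multiple of the identity, and its trace shows that it is the identity. By (13), $g$ has constant sectional curvature $-1$.

The universal cover of $M$ is therefore $\mathbb H$. The lifts of the functions in $\mathcal V$ form a $(d+1)$-dimensional space of solutions of $\nabla^2V=Vb$. By the ODE argument above, these are all the solutions. In particular, they include the coordinate functions of the hyperboloid, which separate points. Lifted functions are invariant under deck transformations, so every deck transformation is trivial. Hence $(M,g)$ is isometric to $\mathbb H$, and the Theorem is proved. ∎

**Remark.** Conversely, hyperbolic space has $\mu\equiv0$ in every chart of the form (1). Indeed, the Riccati equation for the spheres $r=\text{const}$ gives $\operatorname{Ric}(\partial_r,\partial_r)+n=-\frac12(n^2-1)\,\mu\,t^d+O(t^{d+1})$.
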